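\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A basis-free Carleman theorem]{A basis-free Carleman theorem\\ for the multidimensional moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a positive functional $L$ on the polynomials in $n$ variables we attach a subspace $N(L)$ of $\Rn$, defined by the convergence of a Carleman-type series of dual norms. If $N(L)=\{0\}$, then $L$ has a unique representing measure, and the polynomials are dense in all its $L^p$-spaces with $p<\infty$. If $\dim N(L)\le 1$, then $L$ has at least one representing measure. Both conditions are exact: no weaker condition on the order of magnitude of the moments of linear forms gives uniqueness, respectively existence. This contains the theorems of Nussbaum and de Jeu, and it also applies to measures without a single determinate marginal.

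We deduce a Denjoy--Carleman theorem for arbitrary bounds on directional derivatives. We also show that a regular density with symmetric convex level sets is determinate precisely when Krein's integral diverges on every line through the origin.
\end{abstract}

\maketitle

\section{Introduction and overview}

Fix $n\ge1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean inner product and norm on $\Rn$, and $\Pol$ for the complex polynomials on $\Rn$. A vector $v\in\Rn$ is identified with the polynomial $x\mapsto(v,x)$. A \emph{positive functional} is a linear map $L:\Pol\to\C$ with $L(1)=1$ and $L(f\bar f)\ge0$ for all $f$. A positive Borel measure $\mu$ \emph{represents} $L$ if $L(f)=\int f\,d\mu$ for all $f\in\Pol$. Notions defined for $L$ are then also applied to $\mu$. A positive measure with finite moments is \emph{determinate} if no other positive measure has the same moments. Its \emph{marginal} in the direction $v\neq0$ is its image under $x\mapsto(v,x)$. For even $p\ge2$ we put
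\[
\|f\|_p=L\big((f\bar f)^{p/2}\big)^{1/p}\qquad(f\in\Pol).
\]
In particular, $\|v\|_{2m}^{2m}$ is the moment of order $2m$ in the direction $v$.

A representing measure need not be unique, and for $n\ge2$ it need not exist \cite{BCJ,Sch79}. The standard remedy for both defects is Carleman's condition
\begin{equation}\label{eq:Carleman}
\sum_{m=1}^\infty\frac1{\|v\|_{2m}}=\infty .
\end{equation}
Nussbaum \cite{Nussbaum} proved that a representing measure exists if \eqref{eq:Carleman} holds for $n-1$ linearly independent vectors, and that it is unique if \eqref{eq:Carleman} holds for $n$ such vectors (for this formulation see \cite[Theorem 0.3]{MarshallII}). De Jeu's extended Carleman theorem \cite{deJeu} shows directly that in the second case the polynomials are moreover dense in $L^p(\mu)$ for all finite $p$. De Jeu derived integral criteria for determinacy from it, and he ended his paper by asking whether the basis in its hypothesis can be unique. Surveys of the subject are \cite{Infusino,PS,SchBook}.

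These results reduce the problem to one dimension by finding good directions. We shall see that good directions need not exist, and we determine exactly what the size of the numbers $\|v\|_{2m}$ does imply. The answer is expressed in the dual norms.

\begin{definition}
For a positive functional $L$ and $y\in\Rn$ let
\[
\kappa_m(y)=\sup\{(v,y): v\in\Rn,\ \|v\|_{2m}\le1\}\in[0,\infty].
\]
The \emph{defect space} of $L$ is
\[
N(L)=\Big\{y\in\Rn:\ \sum_{m=1}^\infty\kappa_m(y)<\infty\Big\}.
\]
\end{definition}

Each $\kappa_m$ is even, positively homogeneous and subadditive, so $N(L)$ is a linear subspace. For a measure, $\kappa_m$ is the gauge of its $L^{2m}$-centroid body in the sense of \cite{LZ}, up to normalization. Our main result is the following.

\begin{theorem}[Basis-free Carleman theorem]\label{thm:main}
Let $L$ be a positive functional.
\begin{enumerate}
\item If $N(L)=\{0\}$, then $L$ has precisely one representing measure $\mu$, and the polynomials are dense in $L^p(\mu)$ for $1\le p<\infty$.
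\item If $\dim N(L)\le1$, then $L$ has a representing measure.
\item In all cases, any two representing measures of $L$ have the same image under the orthogonal projection onto $N(L)^\perp$.
\end{enumerate}
\end{theorem}

If $\kappa_m(y)$ is finite, then
\begin{equation}\label{eq:dual}
|(v,y)|\le\kappa_m(y)\|v\|_{2m}\qquad(v\in\Rn).
\end{equation}
Hence every vector satisfying \eqref{eq:Carleman} lies in $N(L)^\perp$, and the results quoted above are special cases. The gain is that the vector which makes $\kappa_m(y)$ large may change with $m$.

No further gain of this kind is possible. Call positive functionals $L$ and $L'$ \emph{comparable} if, for some $C$ and in obvious notation,
\[
C^{-1}\|v\|_{2m}\le\|v\|'_{2m}\le C\|v\|_{2m}\qquad(v\in\Rn,\ m\ge1).
\]
Comparable functionals have the same defect space.

\begin{theorem}[Optimality]\label{thm:optimal}\leavevmode
\begin{enumerate}
\item Let $\mu$ be a probability measure with finite moments, and let $0\neq y\in N(\mu)$. There are two probability measures, comparable with $\mu$ and with the same moments as each other, whose marginals differ in every direction $v$ with $(v,y)\ne0$.
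\item If $\dim N(L)\ge2$, then some positive functional comparable with $L$ has no representing measure.
\end{enumerate}
\end{theorem}

Thus all measures comparable with $\mu$ are determinate \emph{if and only if} $N(\mu)=\{0\}$. All positive functionals comparable with $L$ have a representing measure \emph{if and only if} $\dim N(L)\le1$.

Theorem~\ref{thm:main} leads to an integral criterion which involves no moments and no basis. For the following class of weights it is necessary as well as sufficient.

\begin{theorem}\label{thm:integral}
Let $Q:\Rn\to[0,\infty)$ be continuous and even, with convex sublevel sets, and with $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$. Suppose that $t\mapsto Q(e^tx)$ is convex on $[0,\infty)$ for all $x$ outside some ball. The following are equivalent:
\begin{enumerate}
\item[(a)] $\displaystyle\int_1^\infty\frac{Q(ty)}{t^2}\,dt=\infty$ for every $y\ne0$;
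\item[(b)] every positive measure $\mu$ with $\int e^Q\,d\mu<\infty$ is determinate;
\item[(c)] the measure $e^{-Q(x)}\,dx$ is determinate;
\item[(d)] the polynomials are dense in $\{f: fe^{-Q}\in C_0(\Rn)\}$ for the norm $\sup|f|e^{-Q}$.
\end{enumerate}
If they hold, then the polynomials are dense in $L^p$, $1\le p<\infty$, for all measures in \textup{(b)} and \textup{(c)}.
\end{theorem}

For $n=1$ this is classical; see \cite{Koosis,Lin}. The radial criteria of \cite{deJeu} for determinacy on $\Rn$ are special cases. So are its tensor product criteria, after a translation and after replacing a sum of exponents by their maximum.

The first part of the next theorem answers de Jeu's question. The second part shows that Theorem~\ref{thm:main} cannot be reduced to Nussbaum's theorem by any choice of coordinates, not even polynomial ones.

\begin{theorem}\label{thm:examples}
For $n\ge2$ there are probability measures $\mu_1,\mu_2$ on $\Rn$, with continuous strictly positive densities and with $N(\mu_1)=N(\mu_2)=\{0\}$, such that:
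\begin{enumerate}
\item for $\mu_1$ the standard basis vectors satisfy \eqref{eq:Carleman}, while the marginal in any direction not parallel to one of them is indeterminate;
\item all marginals of $\mu_2$ are indeterminate, and $\sum_m1/\|f\|_{L^{2m}(\mu_2)}<\infty$ for every non-constant real polynomial $f$.
\end{enumerate}
\end{theorem}

The idea of the proof of Theorem~\ref{thm:main} is as follows. A vector $v\in N(L)^\perp$ can be written as a finite sum $\delta\sum_j2^ju_j$, with $\delta$ as small as we please and $\|u_j\|_{2^j}\le1$. We replace each factor of $e^{iv}=\prod_j e^{i\delta2^ju_j}$ by a Taylor polynomial of degree proportional to $2^j$. The difficulty is that nothing is known about the moments of $u_j$ beyond order $2^j$, while the number of factors is unbounded. We overcome it by confining the $u_j$ to suitable subspaces, constructed by induction on the dimension. No regularity of the growth of the moments is assumed.

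Section~\ref{sec:scales} contains this construction, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main} and a comparison with the literature.

In Section~\ref{sec:optimal} we prove Theorem~\ref{thm:optimal} and the corresponding Denjoy--Carleman theorem.

Sections~\ref{sec:integral} and~\ref{sec:examples} are devoted to Theorems~\ref{thm:integral} and~\ref{thm:examples}, and Section~\ref{sec:closing} lists what remains open.

\section{Logarithmically convex scales of norms}\label{sec:scales}

Let $E$ be a real vector space of finite dimension. A sequence of norms $[\,\cdot\,]_j$ $(j\ge1)$ on $E$ is a \emph{scale} if, for every $v\ne0$, the \emph{slopes}
\[
\alpha_j(v)=2^j\log\frac{[v]_{j+1}}{[v]_j}
\]
are non-negative and non-decreasing in $j$. For a subspace $W$, let $\alpha_j(W)$ be the maximum of $\alpha_j$ on $W\setminus\{0\}$, with $\alpha_j(\{0\})=0$. This is finite and non-decreasing in $j$.

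\begin{lemma}\label{lem:key}
For $n\ge0$ and $0<\eps<1$ there is a constant $C(n,\eps)$ with the following property. For every scale on a space $E$ of dimension at most $n$ there are subspaces $E_j$ $(j\ge1)$ such that:
\begin{enumerate}
\item[(a)] for all $j$ and all $v\in E$ there is $w\in E_j$ with $[v-w]_j\le\eps[v]_{j+n}$;
\item[(b)] if $t(j,a)=\min\{i\ge j:\alpha_i(E_j)>2^a\}$, where $\min\emptyset=\infty$, then
\[
\sum_{j=1}^a2^{j-t(j,a)}\le C(n,\eps)\qquad(a=1,2,\dots).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$, and fix a positive integer $b$ with
\[
\frac2{\exp(2^{b-2n})-1}\le\frac\eps2 .
\]

\emph{Blocks.} Put $A_j=\alpha_{j+n-1}(E)$, and call $j$ \emph{calm} if $A_j\le2^{j+b}$. For calm $j$ we take $E_j=E$, and then (a) is obvious. The other indices are divided into blocks recursively. If $j_*$ is the least index that is not calm and not yet in a block, the next block is the finite interval
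\[
I=\{j\ge j_*:\ 2^{j+b}<A_{j_*}\}.
\]
It contains $j_*$, and it contains no calm index, because $A_j$ is non-decreasing.

\emph{The subspaces.} Fix such a block $I$, and put $\beta_l=2^{-l}A_{j_*}$ for $1\le l\le n+1$. For $j\in I$, let $d_j(l)$ be the largest dimension of a subspace $W$ with $\alpha_{j+n-1}(W)\le\beta_l$. Since $A_j\ge A_{j_*}>\beta_1$, we have
\[
n-1\ge d_j(1)\ge\dots\ge d_j(n+1)\ge0 .
\]
So we can choose $l\le n$ with $d_j(l)=d_j(l+1)=:d$. We give $j$ the label $(l,d)$. There are at most $n^2$ labels.

For each label $(l,d)$ that occurs in $I$, let $j'$ be the last index in $I$ that carries it. Choose a subspace $W$ of dimension $d$ with $\alpha_{j'+n-1}(W)\le\beta_{l+1}$. Slopes are non-decreasing, so for every $j\in I$ with this label, and with $i=j+n-1$,
\begin{equation}\label{eq:gap}
\alpha_i(W)\le\beta_{l+1},\qquad \alpha_i(W')>2\beta_{l+1}\quad\text{whenever }\dim W'>d .
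\end{equation}
Apply the induction hypothesis, with $n-1$ and $\eps/4$, to the scale restricted to $W$. It gives a sequence of subspaces of $W$. For each $j\in I$ with the label $(l,d)$, we let $E_j$ be the $j$-th member of that sequence.

\emph{Proof of \textup{(a)}.} Let $j$, $i$ and $W$ be as in \eqref{eq:gap}, and put $\rho=\exp(2^{-i}\beta_{l+1})$. Then $\log\rho\ge2^{-j-2n}A_{j_*}>2^{b-2n}$. We claim that for each $v\in E$ there is $w\in W$ with
\begin{equation}\label{eq:close}
[v-w]_i\le\tfrac\eps2[v]_{i+1}.
\end{equation}
We may assume that $v\notin W$. By \eqref{eq:gap}, the space $W+\R v$ contains a vector $z$ with $[z]_{i+1}>\rho^2[z]_i$, whereas $[w]_{i+1}\le\rho[w]_i$ on $W$. So $z\notin W$, and after scaling $z=v-w$ with $w\in W$. Now
\[
\rho^2[z]_i<[z]_{i+1}\le[v]_{i+1}+\rho[w]_i\le(1+\rho)[v]_{i+1}+\rho[z]_i .
\]
Therefore $[z]_i\le2[v]_{i+1}/(\rho-1)$, which gives \eqref{eq:close}. In particular $[w]_i\le2[v]_{i+1}$. By the induction hypothesis there is $w'\in E_j$ with
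\[
[w-w']_j\le\tfrac\eps4[w]_i\le\tfrac\eps2[v]_{i+1}.
\]
Since $j\le i$ and $i+1=j+n$, it follows that $[v-w']_j\le\eps[v]_{j+n}$.

\emph{Proof of \textup{(b)}.} Fix $a$, and let $\tau$ be the least $i$ with $\alpha_i(E)>2^a$. If there is none, all terms of the sum vanish. Otherwise $t(j,a)\ge\max(j,\tau)$. So the indices $j\le\tau$ contribute at most $2$, and the indices $a-b\le j\le a$ contribute at most $b+1$.

The remaining indices form the interval $\tau<j<a-b$. For these $A_j>2^a>2^{j+b}$, so none is calm. Moreover, a block which begins in this interval contains all later points of the interval. Hence the interval meets at most two blocks. By the induction hypothesis, each label in each of these blocks contributes at most $C(n-1,\eps/4)$. We can therefore take $C(n,\eps)=b+3+2n^2C(n-1,\eps/4)$.
\end{proof}

The use of the gap in \eqref{eq:gap} resembles the passage from gaps between singular values to dominated splittings in dynamics \cite{BG}. We shall need the lemma in the following form.

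\begin{proposition}\label{prop:scale}
There is a constant $B=B(n)\ge1$ such that, for every scale on a space $E$ of dimension at most $n$, there are symmetric convex sets $U_j\subset\{u:[u]_j\le1\}$ with the following properties.
\begin{enumerate}
\item For every $k\ge1$ there are integers $e_1,\dots,e_k\ge1$ such that
\[
\sum_{j=1}^k2^{j-e_j}\le B\qquad\text{and}\qquad\sum_{j=1}^k2^j\log^+[u_j]_{e_j}\le B\,2^k
\]
for all choices of $u_j\in U_j$.
\item Let $y$ be a linear functional on $E$, and put $c_j=\sup\{y(v):[v]_j\le1\}$ and $c_j'=\sup_{U_j}y$. If $\sum_j2^jc_j'<\infty$, then $\sum_j2^jc_j<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} with $\eps=2^{-n-1}$. Write $C=C(n,\eps)$, and let $U_j=\{u\in E_j:[u]_j\le1\}$ and $B=2C+4$.

(1) Put $e_j=\min(t(j,k),k)\ge j$. By (b), the first sum is at most $C+2$. For $j\le i<e_j$ we have $\alpha_i(E_j)\le2^k$. Also, for $i\ge j$, the inequality $\alpha_i(E_j)>2^a$ is equivalent to $i\ge t(j,a)$. Hence
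\[
\alpha_i(E_j)\le2^j+\sum_{a=j}^{k-1}2^a\,\mathbf 1_{\{i\ge t(j,a)\}}\qquad(j\le i<e_j).
\]
For $u_j\in U_j$ this gives
\[
2^j\log^+[u_j]_{e_j}\le\sum_{i=j}^{e_j-1}2^{j-i}\alpha_i(E_j)\le2^{j+1}+\sum_{a=j}^{k-1}2^{a+1}\,2^{j-t(j,a)} .
\]
Summing over $j\le k$ and using (b) for each $a$, we obtain at most $2^{k+2}+2^{k+1}C=B2^k$.

(2) If $[v]_{j+n}\le1$, the vector $w$ from (a) lies in $2U_j$. Thus $c_{j+n}\le2c_j'+\eps c_j$, that is,
\[
2^{j+n}c_{j+n}\le2^{n+1}2^jc_j'+\tfrac12\,2^jc_j .
\]
All $c_j$ are finite, so summation shows that the partial sums of $\sum_j2^jc_j$ are bounded.
\end{proof}

\section{The basis-free Carleman theorem}\label{sec:main}

Throughout this section $L$ is a positive functional. As no measure is available yet, we first check that the usual inequalities hold. Write $f\prec g$ if $g\bar g-f\bar f$ is a sum of polynomials of the form $h\bar h$.

\begin{lemma}\label{lem:norms}
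Let $p,p_1,\dots,p_k\ge2$ be powers of two.
\begin{enumerate}
\item $\|f\|_{2m}$ is non-decreasing in $m$, and $\|f\|_{2p}^3\le\|f\|_p\|f\|_{4p}^2$. If $\|f\|_2=0$, then $\|f\|_{2m}=0$ for all $m$.
\item If $\sum_i1/p_i\le1/p$, then $\|f_1\cdots f_k\|_p\le\prod_i\|f_i\|_{p_i}$.
\item $\|\cdot\|_p$ is a seminorm on $\Pol$.
\item If $f_i\prec g_i$ for all $i$, then $\|\prod_if_i\|_p\le\|\prod_ig_i\|_p$. If $F,G$ are polynomials in one variable with $|F|\le|G|$ on $\R$, then $F(u)\prec G(u)$ for every $u\in\Rn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_m=L((f\bar f)^m)$. By the Cauchy--Schwarz inequality, $a_m^2\le a_{m-1}a_{m+1}$, and $a_1=0$ implies $a_m=0$ for all $m\ge1$. Since $a_0=1$, the claims follow from the convexity of $\log a_m$.

(2) Cauchy--Schwarz gives $\|fg\|_q\le\|f\|_{2q}\|g\|_{2q}$ for even $q$. By inserting factors $1$ we may assume that $\sum_i1/p_i=1/p$. If $k\ge2$, the largest exponent then occurs at least twice. Merge two factors with this exponent and use induction on $k$.

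(3) Expand $\|f+g\|_p^p$ into terms $L(h_1\cdots h_p)$ with $h_i\in\{f,\bar f,g,\bar g\}$. By Cauchy--Schwarz and (2), such a term has modulus at most $\prod_i\|h_i\|_p$.

(4) The relation $\prec$ is preserved under products, and $f\prec g$ implies $\|f\|_2\le\|g\|_2$. Apply this to the $(p/2)$-th powers. The last claim holds because a non-negative polynomial on $\R$ has the form $H\bar H$.
\end{proof}

The next result supplies polynomial substitutes for $e^{itv}$.

\begin{proposition}\label{prop:exp}
Let $v\in N(L)^\perp$, let $p\ge2$ be a power of two, and let $\eta>0$. There is a polynomial $P_t(x)$ in $t$ and $x$ such that $P_0=1$ and
\[
\|P_t\|_p\le2,\qquad\|\partial_tP_t-ivP_t\|_p\le\eta\qquad(0\le t\le1).
\]
\end{proposition}

\begin{proof}
Let $V_0=\{u\in\Rn:\|u\|_2=0\}$. By Lemma~\ref{lem:norms}, $[u]_j=\|u\|_{2^j}$ defines a scale on $\Rn/V_0$. Let $U_j\subset\Rn$ be the inverse images of the sets from Proposition~\ref{prop:scale}. Choose a positive integer $r$ with $2^r\ge pB$, and put $d_j=2^{j-r}$ for $j>r$.

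\emph{Decomposition of $v$.} Let $S$ be the set of all finite sums $\sum_{j>r}d_ju_j$ with $u_j\in U_j$. It is convex and symmetric. Suppose that $(\cdot,y)$ is bounded above on $S$. Then $y\perp V_0$ and $\sum_j2^j\sup_{U_j}(\cdot,y)<\infty$. By Proposition~\ref{prop:scale}(2), $\sum_j2^j\kappa_{2^j}(y)<\infty$. Since $\kappa_m(y)$ is non-increasing in $m$, this means that $y\in N(L)$, so $(v,y)=0$.

Consequently no multiple of $v$ can be strictly separated from $S$, that is, $\R v\subset\overline S$. As $0$ is in the relative interior of $S$, we have $\frac12\overline S\subset S$, and hence $\R v\subset S$. For any $0<\delta<1/e$ we can thus write
\[
v=\delta\sum_{j=r+1}^Kd_ju_j,\qquad u_j\in U_j .
\]

\emph{Products.} Put $R_j=(e\delta u_j)^{d_j}$. Let $J\subset\{r+1,\dots,K\}$ have largest element $k$, and let $e_j$ be the integers of Proposition~\ref{prop:scale}(1) for this $k$. Then $\sum_{j\in J}d_j2^{-e_j}\le2^{-r}B\le1/p$. Lemma~\ref{lem:norms}(2) therefore applies and gives
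\begin{equation}\label{eq:product}
\Big\|\prod_{j\in J}R_j\Big\|_p\le(e\delta)^{d_k}\prod_{j\in J}\|u_j\|_{2^{e_j}}^{d_j}\le(e^{B+1}\delta)^{d_k}.
\end{equation}

\emph{The polynomial.} Let $T_d(z)=\sum_{l<d}z^l/l!$, and define
\[
F_j=T_{d_j}(it\delta d_ju_j),\qquad P_t=\prod_{j=r+1}^KF_j .
\]
Then $P_0=1$, and $\partial_tF_j=i\delta d_ju_jF_j-G_j$ with
\[
G_j=\frac{t^{d_j-1}(i\delta d_ju_j)^{d_j}}{(d_j-1)!}.
\]
Hence $\partial_tP_t-ivP_t=-\sum_jG_j\prod_{l\ne j}F_l$. For even $d$ and real $s$ we have $|T_d(is)|\le1+s^d/d!$, and also $d^d/d!\le e^d$. So for $0\le t\le1$, Lemma~\ref{lem:norms}(4) gives $F_j\prec1+R_j$ and $G_j\prec d_jR_j$. Expanding the products, we find that $\|P_t\|_p-1$ and $\|\partial_tP_t-ivP_t\|_p$ are both at most
\[
\sum_{J\ne\emptyset}\Big(\sum_{j\in J}d_j\Big)\Big\|\prod_{j\in J}R_j\Big\|_p .
\]
Fewer than $d_k$ sets $J$ have largest element $k$, and each of them has $\sum_{j\in J}d_j\le2d_k$. By \eqref{eq:product}, the last expression is at most $\sum_{d\ge2}2d^2(e^{B+1}\delta)^d$. This bound does not depend on $K$ and tends to $0$ with $\delta$.
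\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness and density.} Let $\mu$ represent $L$, and let $v$, $p$, $\eta$ and $P_t$ be as in Proposition~\ref{prop:exp}. We have
\[
e^{-iv}P_1-1=\int_0^1e^{-itv}(\partial_tP_t-ivP_t)\,dt ,
\]
so Minkowski's inequality gives
\begin{equation}\label{eq:approx}
\|P_1-e^{iv}\|_{L^p(\mu)}\le\eta .
\end{equation}
The polynomial $P_1$ was constructed from $L$ alone. Hence $L$ determines the Fourier transform of $\mu$ on $N(L)^\perp$. This proves (3), and the uniqueness in (1).

Suppose that $N(L)=\{0\}$, and that $g\in L^q(\mu)$, with $q>1$, annihilates $\Pol$. By \eqref{eq:approx} with $p$ large, the measure $g\mu$ has Fourier transform zero, so $g=0$. This proves the density.

\emph{A unitary group.} Let $\mathcal A$ be the Hausdorff completion of $\Pol$ for the seminorms $\|\cdot\|_{2^s}$, $s\ge1$. By Lemma~\ref{lem:norms}, it is a commutative Fr\'echet $*$-algebra with jointly continuous multiplication. The functional $L$ extends continuously to $\mathcal A$ and remains positive.

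Let $v\in N(L)^\perp$. Suppose that $P_t$ and $\tilde P_t$ both satisfy the conclusion of Proposition~\ref{prop:exp} for $4p$ and $\eta$. In the derivative of $P_t\overline{\tilde P_t}$ the terms containing $iv$ cancel. Therefore $\|P_t\overline{\tilde P_t}-1\|_{2p}\le4\eta$, and the same bound holds for $\tilde P_t\overline{\tilde P_t}-1$. From
\[
P_t-\tilde P_t=P_t\big(1-\tilde P_t\overline{\tilde P_t}\big)+\tilde P_t\big(P_t\overline{\tilde P_t}-1\big)
\]
we get $\|P_t-\tilde P_t\|_p\le16\eta$. So as $p\to\infty$ and $\eta\to0$, the $P_t$ converge in $\mathcal A$, uniformly on $[0,1]$. The limit $Y_t$ is continuous and satisfies $Y_t=1+\int_0^tivY_s\,ds$. It thus solves
\[
\partial_tY_t=ivY_t,\qquad Y_0=1 .
\]
Any two solutions $Y,\tilde Y$ of this problem, equal or not, satisfy $Y_t\overline{\tilde Y_t}=1$. Hence the solution is unique.

Put $Y(v)=Y_1$. Uniqueness gives
\[
Y(v+w)=Y(v)Y(w),\qquad Y(-v)=\overline{Y(v)},\qquad Y(tv)=Y_t\quad(0\le t\le1).
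\]
It follows that $\frac d{dt}Y(tv)=ivY(tv)$ for all real $t$. Writing $Y$ as a product over a basis, we see that $Y:N(L)^\perp\to\mathcal A$ is smooth, with $\partial_vY=ivY$.

\emph{Existence.} Suppose that $\dim N(L)\le1$. Choose orthonormal coordinates $x=(x',x_n)$ such that $\R^{n-1}\times\{0\}\subset N(L)^\perp$. For $f\in\C[x_n]$, the function $\lambda\mapsto L(Y(\lambda)f\bar f)$ is smooth and positive definite on $\R^{n-1}$. By Bochner's theorem it is the Fourier transform of a positive measure $\sigma_f$. By smoothness, $\sigma_f$ has finite moments, and
\[
\int g\,d\sigma_f=L(gf\bar f)\qquad(g\in\C[x']).
\]
Each power $x_n^l$ is a linear combination of polynomials $f\bar f$. So there are complex measures $\tau_l$, with finite absolute moments, whose Fourier transforms are $L(Y(\lambda)x_n^l)$ and which satisfy $\int g\,d\tau_l=L(gx_n^l)$. If $f=\sum_lc_lx_n^l$, the uniqueness theorem for Fourier transforms gives
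\[
\sum_{l,l'}c_l\bar c_{l'}\tau_{l+l'}=\sigma_f\ge0 .
\]
Write $d\tau_l=s_l\,d\tau$ for one finite positive measure $\tau$, and let the $c_l$ run through $\mathbb Q+i\mathbb Q$. We see that, for $\tau$-almost every $x'$, the linear functional $x_n^l\mapsto s_l(x')$ is non-negative on all $f\bar f$. It is then non-negative on all non-negative polynomials in $x_n$.

Now let $F=\sum_lg_l(x')x_n^l$ be non-negative on $\Rn$. Then
\[
L(F)=\int\sum_lg_l(x')s_l(x')\,d\tau(x')\ge0 .
\]
By Haviland's theorem \cite{Haviland}, a linear functional that is non-negative on all non-negative polynomials has a representing measure. This proves (2), and completes the proof of (1).
\end{proof}

Some comments on earlier work are in order.

The product of Taylor polynomials in Proposition~\ref{prop:exp} is a dual form of the repeated Taylor expansion in real-variable proofs of the Denjoy--Carleman theorem, such as \cite{Cohen}. The algebra $\mathcal A$ is modelled on Arens' algebra \cite{Arens}. Treating the last variable fibre by fibre is a familiar device; compare \cite{MarshallI}. The new ingredient is Lemma~\ref{lem:key}.

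Nussbaum's theorem has been extended before, with approximation properties in place of growth conditions. Petersen \cite{Petersen} showed that a measure is determinate if its coordinate marginals are. Schm\"udgen \cite{Sch91} obtained existence from the density of the polynomials in the $L^4$-spaces of $n-1$ marginals. Both results require determinate marginals, so neither applies to the measure $\mu_2$ of Theorem~\ref{thm:examples}. Marshall \cite{MarshallII} assumes that there are polynomials $q$ making $\|1-(1+x_j^2)q\bar q\|_2$ arbitrarily small, and the growth condition from which he derives this is \eqref{eq:Carleman}. These three results also cover some cases in which our hypotheses fail. This is consistent with Theorem~\ref{thm:optimal}, since they use more than the size of the moments.

Two familiar supplements carry over when $N(L)=\{0\}$. First, the exponentials $e^{iv}$, with $v$ in any somewhere dense set, span a dense subspace of $L^p(\mu)$ for finite $p$. Indeed, this follows from polynomial density, by an observation of Berg recorded in \cite[Section 2]{deJeu}. Second, let $g$ be a real polynomial with $L(gf\bar f)\ge0$ for all $f\in\Pol$. By density this inequality extends to all $f\in L^4(\mu)$, so $\mu$ is supported in $\{g\ge0\}$. This extends a theorem of Lasserre \cite{Lasserre}; compare \cite[Theorem 0.5]{MarshallII}.

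\section{Optimality and quasi-analytic classes}\label{sec:optimal}

Given $0<r_1\le r_2\le\dots$ with $\sum_m1/r_m<\infty$, we use the classical function
\begin{equation}\label{eq:g}
g(t)=\frac{\sin t}t\prod_{m=1}^\infty\frac{\sin(t/r_m)}{t/r_m}.
\end{equation}
It satisfies $g(0)=1$ and
\begin{equation}\label{eq:gbound}
|t^mg(t)|\le r_m^m\Big|\frac{\sin t}t\Big|\qquad(m\ge1).
\end{equation}
It is the characteristic function of a bounded random variable. By \eqref{eq:gbound}, it is therefore a Schwartz function whose Fourier transform has compact support. Let $\sigma$ be the probability measure proportional to $g(t)^2\,dt$. Then
\begin{equation}\label{eq:sigma}
\|t\|_{L^{2m}(\sigma)}\le Cr_m\qquad(m\ge1).
\end{equation}
From now on, $C$ and $c$ denote positive constants that may change from line to line.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(1) Take $r_m=1/\kappa_m(y)$. For all polynomials $f$, the Fourier transforms of $fg^2$ are supported in one fixed interval. So for large $\omega$ the two measures $(1\pm\cos\omega t)\,d\sigma(t)$ have the same moments as $\sigma$. Let $\sigma_\pm$ be their images under $t\mapsto ty$. By \eqref{eq:sigma} and \eqref{eq:dual},
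\[
\|v\|_{L^{2m}(\sigma_\pm)}\le C|(v,y)|r_m\le C\|v\|_{L^{2m}(\mu)}.
\]
The measures $\frac12(\mu+\sigma_\pm)$ have the required properties.

(2) Let $y_1,y_2\in N(L)$ be linearly independent, and take
\[
r_m=1/\max(\kappa_m(y_1),\kappa_m(y_2)).
\]
We first work with polynomials $f=\sum_\alpha f_\alpha s^{\alpha_1}t^{\alpha_2}$ on $\R^2$. The function $F(s,t)=f(s,t)g(s)g(t)$ has its Fourier transform supported in a fixed square. Hence each derivative of $F$ at $0$ is bounded by a constant times $\|F\|_{L^2(\R^2)}$. Since $g$ is smooth and $g(0)=1$, it follows that $|f_\alpha|\le C_\alpha\|f\|_{L^2(\sigma\otimes\sigma)}$. (Such bounds are typical of indeterminate measures; see \cite{BCI}.) Let $\sigma_R$ be the image of $\sigma\otimes\sigma$ under dilation by $R\ge1$. Then
\begin{equation}\label{eq:coeff}
\sum_{4\le|\alpha|\le6}|f_\alpha|^2\le CR^{-8}\int|f|^2\,d\sigma_R .
\end{equation}

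Motzkin's polynomial $M=1+s^4t^2+s^2t^4-3s^2t^2$ is non-negative. It is not a sum of squares, and the sums of squares of degree at most $6$ form a closed cone \cite[Chapter 13]{SchBook}. So there is a real linear functional $\ell$ on the polynomials of degree at most $6$ which is non-negative on squares and has $\ell(M)<0$. Adding a small multiple of a Gaussian integral, we may assume that $\ell(f\bar f)\ge c\sum_\alpha|f_\alpha|^2$ when $\deg f\le3$. Extend $\ell$ by zero to the monomials of degree greater than $6$.

For arbitrary $f$, let $f'$ be the sum of its terms of degree at most $3$, and $f''$ the sum of its terms of degrees $4$ to $6$. Then
\[
\ell(f\bar f)=\ell(f'\overline{f'})+2\operatorname{Re}\ell(f'\overline{f''})\ge-C\sum_{4\le|\alpha|\le6}|f_\alpha|^2 .
\]
Define
\[
\Lambda(f)=\ell(f)+R^{-7}\int f\,d\sigma_R .
\]
By \eqref{eq:coeff}, $\Lambda$ is non-negative on all $f\bar f$ once $R$ is large. Also $\Lambda(1)>0$ and $\Lambda(M)=\ell(M)+O(R^{-1})$. Fix $R$ so large that moreover $\Lambda(M)<0$.

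Define a positive functional on $\Pol$ by $L_1(f)=\Lambda\big(f(sy_1+ty_2)\big)/\Lambda(1)$. By \eqref{eq:sigma}, and because $\ell$ affects only the moments of order at most $6$,
\[
L_1(v^{2m})^{1/2m}\le C\big(|(v,y_1)|+|(v,y_2)|\big)r_m\le2C\|v\|_{2m}.
\]
So $L'=(1-\delta)L_1+\delta L$ is comparable with $L$ for every $0<\delta<1$. Composing $M$ with a linear map, we get a non-negative polynomial $\tilde M$ on $\Rn$ with $\tilde M(sy_1+ty_2)=M(s,t)$. For small $\delta$ we have $L'(\tilde M)<0$, and then $L'$ has no representing measure.
\end{proof}

In \cite{deJeu}, the extended Carleman theorem is derived from a theorem on quasi-analytic classes. Here the implication runs the other way. The classes studied in \cite{Hryptun,Lelong} are defined by bounds on the partial derivatives with respect to a fixed basis. The following result needs no basis.

\begin{theorem}\label{thm:DC}
Let $p_1\le p_2\le\dots$ be norms on $\Rn$, with dual norms $p_m^*$, and let $N=\{y:\sum_mp_m^*(y)<\infty\}$. Let $\mathcal C$ be the class of bounded smooth functions $f$ on $\Rn$ such that, for some $C=C(f)$,
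\[
\sup|\partial_v^mf|\le C^mp_m(v)^m\qquad(v\in\Rn,\ m\ge1).
\]
Then $N^\perp$ is precisely the common zero set of those $f\in\mathcal C$ that vanish at $0$ with all their derivatives. In particular, $\mathcal C$ is quasi-analytic if and only if $N=\{0\}$.
\end{theorem}

\begin{proof}
Let $f\in\mathcal C$ vanish at $0$ with all its derivatives, and let $\lambda_0\in N^\perp$. Choose a Schwartz function $\chi$ with $\chi(\lambda_0)\neq0$ whose Fourier transform is supported in the unit ball. By polarization, all derivatives of $f$ are bounded. So $F=f\chi$ is a Schwartz function, say $F(\lambda)=\int e^{i(\lambda,x)}h(x)\,dx$. We may assume that $h\ne0$.

We have $\|\partial_v^k\chi\|_{L^2}\le|v|^k\|\chi\|_{L^2}$ and $|v|\le Cp_1(v)$. Leibniz's rule thus gives $\|\partial_v^mF\|_{L^2}\le C^mp_m(v)^m$. By the inequality of H\"older and the theorem of Plancherel,
\[
\int(v,x)^{2m}|h|\,dx\le\Big(\int(v,x)^{8m}|h|^2\,dx\Big)^{1/4}\Big(\int|h|^{2/3}\,dx\Big)^{3/4}\le C^{2m}p_{4m}(v)^{2m}.
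\]
For the probability measure $\mu$ proportional to $|h|\,dx$, we thus have $\kappa_m\ge c\,p_{4m}^*$. Hence $N(\mu)\subset N$, and $\lambda_0\in N(\mu)^\perp$. By \eqref{eq:approx}, $e^{i(\lambda_0,x)}$ is a limit of polynomials in $L^1(\mu)$. All moments of $h$ vanish, so $F(\lambda_0)=0$, and therefore $f(\lambda_0)=0$.

Conversely, suppose that $y\in N$ and $(\lambda_0,y)\ne0$. Take $r_m=1/p_m^*(y)$ in \eqref{eq:g}, and let $\varphi(s)=\int e^{ist}g(t)^2\,dt$. This function has compact support, $\varphi(0)>0$, and $|\varphi^{(m)}|\le\pi r_m^m$ by \eqref{eq:gbound}. For large $\omega$, the function $f(\lambda)=\varphi(\omega(\lambda-\lambda_0,y))$ belongs to $\mathcal C$, vanishes near $0$, and has $f(\lambda_0)>0$.
\end{proof}

\section{Integral criteria for determinacy}\label{sec:integral}

To prove Theorem~\ref{thm:integral} we have to compare $\kappa_m(y)$ with the behaviour of $Q$ on the single line $\R y$. The obstacle is that $\kappa_m$ involves a convex hull. The next lemma deals with this.

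\begin{lemma}\label{lem:hull}
Let $\gamma_q$ $(q\ge0)$ be norms on $\Rn$ such that $q\mapsto\log\gamma_q(z)$ is convex and non-increasing for each $z\neq0$. Let $h>0$, let $0\le q_1\le\dots\le q_k$, and let $z=y_1+\dots+y_k$ with $\gamma_{q_i}(y_i)\le e^{-q_i/h}$. Put $\beta=2^{-k}/h$. Then
\[
\gamma_{q+T}(z)\le\max\big(e^{-\beta T}\gamma_q(z),\ C_ke^{-\beta q_1}\big)\qquad(q,T\ge0),
\]
where $C_0=0$ and $C_k=4C_{k-1}+5$.
\end{lemma}

\begin{proof}
We use induction on $k$. Put $z'=z-y_1$, so that $z'=0$ if $k=1$. Suppose that $\gamma_{q+T}(z)>e^{-\beta T}\gamma_q(z)$. By convexity,
\begin{equation}\label{eq:slow}
\gamma_{r+S}(z)\ge e^{-\beta S}\gamma_r(z)\qquad(r\ge q+T,\ S\ge0).
\end{equation}
Take $r=\max(q+T,q_1)$, define $S$ by $e^{-\beta S}=\frac12$, and put $\eta=e^{-2\beta q_1}$. Then $\gamma_{r+S}(y_1)\le\gamma_r(y_1)\le\eta$. The induction hypothesis, in which $\beta$ is replaced by $2\beta$, gives
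\[
\gamma_{r+S}(z')\le\tfrac14\gamma_r(z')+C_{k-1}\eta .
\]
For $k=1$ this inequality is trivial. Therefore
\[
\tfrac12\gamma_r(z)\le\gamma_{r+S}(z)\le\eta+\tfrac14\big(\gamma_r(z)+\eta\big)+C_{k-1}\eta ,
\]
so $\gamma_r(z)\le C_k\eta$. Since $r-(q+T)\le q_1$, another application of \eqref{eq:slow} gives $\gamma_{q+T}(z)\le e^{\beta q_1}C_k\eta=C_ke^{-\beta q_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
None of the statements changes if a bounded function is added to $Q$. Replacing $Q$ by $\max(Q-c,0)$ with $c$ large, we may assume that $Q$ vanishes near $0$ and that $t\mapsto Q(e^tx)$ is convex on $\R$ for all $x$. Let $\gamma_q$ be the norm with unit ball $\{Q\le q\}$. For $z\ne0$, the function
\[
q\mapsto-\log\gamma_q(z)=\max\{t:Q(e^tz)\le q\}
\]
is concave and non-decreasing, so Lemma~\ref{lem:hull} applies. The set $\{t>0:Q(ty)>q\}$ is the interval $(1/\gamma_q(y),\infty)$. Hence, by Fubini's theorem,
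\begin{equation}\label{eq:fubini}
\int_0^\infty\gamma_q(y)\,dq=\int_0^\infty\frac{Q(ty)}{t^2}\,dt\qquad(y\neq0).
\end{equation}

\emph{Sufficiency of \textup{(a)}.} Let $\mu$ be a probability measure with $I=\int e^Q\,d\mu<\infty$, and suppose that $0\ne y\in N(\mu)$. Let $Z_m$ be the convex hull of the compact symmetric set $\{xe^{-Q(x)/2m}:x\in\Rn\}$. Then $\|v\|_{2m}\le I\max_{z\in Z_m}(v,z)$ for all $v$. Together with \eqref{eq:dual}, this shows that $y\in I\kappa_m(y)Z_m$. By Carath\'eodory's theorem,
\[
\frac y{I\kappa_m(y)}=\sum_{i=1}^{n+1}\theta_ix_ie^{-Q(x_i)/2m}
\]
with $x_i\in\Rn$ and $0\le\theta_i\le1$.

Apply Lemma~\ref{lem:hull} with $q_i=Q(x_i)$, suitably ordered, with $k=n+1$ and $h=2m$, and with $q=T=bm$, where $b=2^{n+3}$. Then $e^{-\beta T}=e^{-2}$, and we obtain
\[
\gamma_{2bm}(y)\le\tfrac14\gamma_{bm}(y)+C\kappa_m(y),
\]
with $C$ independent of $m$. The numbers $s_j=2^j\gamma_{b2^j}(y)$ thus satisfy
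\[
s_{j+1}\le\tfrac12s_j+2C\,2^j\kappa_{2^j}(y).
\]
Since $y\in N(\mu)$, it follows that $\sum_js_j<\infty$. Then the integrals in \eqref{eq:fubini} are finite, which contradicts (a).

So (a) implies $N(\mu)=\{0\}$. Theorem~\ref{thm:main} now gives (b) and the density in $L^p(\mu)$. Applying this to $Q/2$, and noting that $\int e^{-Q/2}\,dx<\infty$, we get (c) and the corresponding density statement.

\emph{\textup{(b)} implies \textup{(d)}.} The dual of the space in (d) consists of the measures $\nu$ with $\int e^Q\,d|\nu|<\infty$. If a real such $\nu$ annihilates $\Pol$, then its positive and negative parts have the same moments. By (b) they are equal, so $\nu=0$.

\emph{Necessity of \textup{(a)}.} Suppose that the integral in (a) converges for a unit vector $y$. We argue as in Krein's theorem. Let $F$ be the outer function on the upper half plane with $|F(t)|=e^{-2Q(2ty)}$. For each $k\ge0$, the function $(t+i)^kF(t)$ is outer and integrable on $\R$. It therefore belongs to $H^1$ and has integral zero. Taking the real or the imaginary part of $F$, we get a real function $\psi\neq0$ with vanishing moments and $|\psi|\le|F|$.

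Write $x=ty+x'$ with $x'\perp y$, and put $\Psi(x)=\psi(t)\mathbf 1_{\{|x'|\le1\}}$. Then $\Psi\,dx$ annihilates $\Pol$. By the convexity of the sublevel sets, for $|x'|\le1$,
\[
Q(x)\le\max\big(Q(2ty),Q(2x')\big)\le Q(2ty)+C .
\]
So $|\Psi|\le Ce^{-2Q}$. Consequently $\int e^Q|\Psi|\,dx<\infty$, and (d) fails. Also $e^{-Q}+\delta\Psi\ge0$ for small $\delta>0$, and (c) fails.
\end{proof}

\section{Distinguished marginal distributions}\label{sec:examples}

Both measures in Theorem~\ref{thm:examples} come from one construction. Let $n\ge2$, and put $m_l=2^{2^l}$, so that $m_{l+1}=m_l^2$. Let $v_1,v_2,\dots$ be unit vectors with
\begin{equation}\label{eq:span}
\sum_{l=1}^\infty|(v_l,y)|=\infty\qquad\text{for all }y\ne0 .
\end{equation}
Define
\[
Q(x)=\max_{l\ge1}\ m_l\log\Big(1+\frac{(v_l,x)^2}{m_l^2}\Big).
\]
The $l$-th term is at most $|x|^2/m_l$, so $Q$ is finite and continuous. By \eqref{eq:span}, every tail of the sequence $(v_l)$ spans $\Rn$. Hence $Q(x)/\log|x|\to\infty$, and $Q$ satisfies the hypotheses of Theorem~\ref{thm:integral}. Estimating separately the terms before, at and after the index $l\ge2$, we find
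\begin{equation}\label{eq:slab}
Q(x)\le m_{l-1}\log(1+|x|^2)+1+\frac{|x|^2}{m_{l+1}}\qquad\text{if }|(v_l,x)|\le1 .
\end{equation}
Let $\mu$ be the probability measure proportional to $e^{-Q}\,dx$.

\begin{proposition}\label{prop:examples}
We have $N(\mu)=\{0\}$. Moreover, let $v$ be a unit vector.
\begin{enumerate}
\item If $v=v_l$ for infinitely many $l$, then $v$ satisfies \eqref{eq:Carleman}.
\item If $\delta_l:=\sqrt{1-(v,v_l)^2}\ge l^{-2}$ for all large $l$, then the marginal of $\mu$ in the direction $v$ is indeterminate.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|(v_l,x)|^{m_l}\le m_l^{m_l}e^{Q(x)/2}$, and $e^{-Q/2}$ is integrable. Hence $\|v_l\|_{2m}\le Cm_l$ for $m_l/4<m\le m_l/2$. These ranges of $m$ are disjoint. This proves (1). It also gives $\sum_m\kappa_m(y)\ge c\sum_l|(v_l,y)|$, so $N(\mu)=\{0\}$.

For (2), let $l$ be large and put $w_l=\delta_l^{-2}(v-(v,v_l)v_l)$. Then $(w_l,v)=1$, $(w_l,v_l)=0$ and $|w_l|\le l^2$. Consider the points $x=tw_l+x'$ with $|t|\ge1$, $x'\perp v$ and $|x'|\le1$. They satisfy $(v,x)=t$, $|(v_l,x)|\le1$ and $|x|\le2l^2|t|$. By \eqref{eq:slab}, the density $\phi$ of the marginal obeys
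\[
-\log\phi(t)\le C+m_{l-1}\log(1+4l^4t^2)+\frac{4l^4t^2}{m_{l+1}}\qquad(|t|\ge1).
\]
Integrate the right-hand side against $t^{-2}\,dt$ over $m_l^{3/4}\le|t|\le m_{l+1}^{3/4}$. The result is
\[
O\big(2^lm_l^{-1/4}+l^4m_{l+1}^{-1/4}\big),
\]
which is summable in $l$. Since $\phi$ is bounded below on compact sets, we conclude that
\[
\int_\R\frac{\log\phi(t)}{1+t^2}\,dt>-\infty .
\]
By Krein's theorem \cite[Theorem 4.14]{SchBook}, a density on $\R$ with finite moments and with this property is indeterminate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Index the standard basis $\mathbf e_i$ by the residues modulo $n$. For $\mu_1$ take $v_l=\mathbf e_l$. Then part (1) is immediate from Proposition~\ref{prop:examples}.

For $\mu_2$, let $v_l$ be the unit vector in the direction of $\mathbf e_l+l^{-1}\mathbf e_{l+1}$. Along the residue class of $i$ we have $v_l\to\mathbf e_i$, so \eqref{eq:span} holds. If $v$ is not parallel to any $\mathbf e_i$, then $\liminf\delta_l>0$. If $v=\pm\mathbf e_i$, then $\delta_l=(l^2+1)^{-1/2}$ along the class of $i$, and $\delta_l\to1$ along the other classes. Hence all marginals of $\mu_2$ are indeterminate.

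Finally, let $f$ be a real polynomial of degree $d\ge1$, with leading form $f_d$. For $l\equiv i$, the hyperplane $v_l^\perp$ is the image of $\mathbf e_i^\perp$ under $x\mapsto x-l^{-1}x_{i+1}\mathbf e_i$. The composition of $f_d$ with this map has coefficients that are polynomials in $1/l$ of degree at most $d$. They are not all zero, because $f_d$ cannot vanish on infinitely many hyperplanes. So for large $l$,
\[
\max\{|f_d(x)|:x\perp v_l,\ |x|\le1\}\ge c\,l^{-d}.
\]
For $R\ge1$, consider the cylinder
\[
D=\{sv_l+x':\ |s|\le1,\ x'\perp v_l,\ |x'|\le R\}.
\]
Its volume is bounded below. Rotate and rescale $D$ to a fixed cylinder, and use the equivalence of all norms on the polynomials of degree at most $d$. This shows that the mean of $f^2$ over $D$ is at least $(c\,l^{-d}R)^2$. Therefore
\[
\|f\|_{2m}\ge c\,l^{-d}R\,\exp\Big(-\frac1{2m}\max_DQ\Big).
\]
Given a large $m$, choose $l$ with $10m_{l-1}\le m<10m_l$, and take $R=m^{3/2}$. By \eqref{eq:slab}, $\max_DQ\le\frac3{10}m\log m+Cm$. So $\|f\|_{2m}\ge c\,l^{-d}m^{27/20}$. As $l=O(\log\log m)$, the series $\sum_m1/\|f\|_{2m}$ converges.
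\end{proof}

\section{Closing remark}\label{sec:closing}

Theorems~\ref{thm:main} and~\ref{thm:optimal} describe completely what the order of magnitude of the directional moments says about the moment problem on $\Rn$. They do not characterize the determinacy of an individual measure outside classes such as that of Theorem~\ref{thm:integral}. Already on the line, Carleman's condition is not necessary for that.

Two questions are left open. The first is to find the exact counterpart for determinacy in the sense of Stieltjes, that is, among measures supported in a given convex cone. The second concerns infinitely many variables. The constant in Lemma~\ref{lem:key} grows with the dimension, so our argument applies to finite dimensional spaces of generators only. We do not know what should replace the defect space in general.

\end{document}
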